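\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof that manifolds of bounded geometry are leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez L\'opez and Barral Lij\'o that every connected Riemannian manifold of bounded geometry is isometric to a leaf with trivial holonomy in a compact Riemannian foliated space. The foliated space is the closure of the manifold in a countable product of intervals.
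\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

A foliated space, or lamination, is a Polish space modeled on products of a Euclidean ball and a transversal space, in such a way that the horizontal slices join up to form manifolds, the leaves. It is called Riemannian when the leaves carry Riemannian metrics whose coefficients, with all their leafwise derivatives, vary continuously on the whole space. General accounts can be found in \cite{MooreSchochet} and \cite[Chapter~11]{CandelConlon}. The definitions used here are collected in Section~\ref{s: prelim}.

A Riemannian manifold has bounded geometry if its injectivity radius is positive, and its curvature tensor and each of the iterated covariant derivatives of that tensor are bounded. The compactness of a Riemannian foliated space forces this condition on its leaves. \'Alvarez L\'opez and Barral Lij\'o proved the following converse, of which we give a new proof.

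\begin{thm}[{\cite[Theorem~1.1]{AB1}}]\label{t: main}
Let $M$ be a connected Riemannian manifold of bounded geometry. Then there is a compact Riemannian foliated space $X$ with a leaf that is isometric to $M$ and has trivial holonomy.
\end{thm}

The proof in \cite{AB1} builds on \cite{ABC}, where the result was obtained under restrictions on $M$. It goes through the space of all pointed complete connected Riemannian $n$-manifolds equipped with a smooth map to a Hilbert space. One shows that $C^\infty$ convergence defines a Polish topology on that space, and that the classes of immersions form a Riemannian foliated space. A compactness theorem of Cheeger--Gromov type then shows that a suitable copy of $M$ has compact closure in it. Ab\'ert and Biringer \cite{AbertBiringer} independently constructed a related foliated space, with closed subsets in place of maps.

The proof below uses no space of manifolds and no convergence of manifolds. We choose a countable family $\cA$ of functions on $M$ with bounded derivatives, and let $X$ be the closure of the image of $M$ in $\R^\cA$. Thus $X$ is compact and metrizable from the start. Its plaques are the limits of the normal coordinate balls of $M$, which exist by the Arzel\`a--Ascoli theorem. The only danger is that two different limits may touch, and it is removed by one rule in the choice of $\cA$: \emph{for each set of balls singled out by an inequality on a function already in $\cA$, add to $\cA$ the sum of the bump functions of those balls}. This rule makes different limits disjoint. It also makes the transversals totally disconnected, so the changes of coordinates automatically preserve the plaques. Apart from textbook facts, the only result we quote is the standard estimate of the metric in normal coordinates (Proposition~\ref{p: normal}).

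One more paragraph, which is not needed for Theorem~\ref{t: main}, gives the following refinement.

\begin{thm}\label{t: no holonomy}
In Theorem~\ref{t: main}, $X$ can be chosen so that the leaf isometric to $M$ is dense, the local transversals are totally disconnected, and all leaves have trivial holonomy.
\end{thm}

The triviality of all holonomy groups was asked for in \cite[Question~8.1]{AB1}, and Theorem~\ref{t: no holonomy} was proved by the same authors in \cite{AB2}. Their argument combines the universal space of \cite{AB1} with a theorem on limit aperiodic colorings of graphs, and then passes to a totally disconnected extension. It also produces a minimal $X$ when $M$ is repetitive, a case that we do not discuss.

Several of our ingredients are borrowed. The colored cover by normal balls is standard, and it is used with bump functions in \cite[Proposition~7.1]{AB1}, much as it is here. The space $X$ is a metrizable quotient of the uniform compactification of $M$ \cite{Samuel}, whose topology was described by Tu \cite{Tu} in terms of separated subsets. Keeping only countably many subsets in order to gain metrizability is a familiar device, used for coarse groupoids in \cite{STY}. Removing isotropy by a sequence of finite colorings, as in Section~\ref{s: holonomy}, is well known for group actions (see e.g.\ \cite{Elek}). Our contribution is the observation that the above rule turns the closure of $M$ directly into a foliated space.

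\section{Preliminaries}\label{s: prelim}

For a topological space $Z$, a function of $(u,z)$ on an open subset of $\R^n\times Z$ is called $C^\infty$ if its partial derivatives in $u$ of all orders $\ge0$ exist and are continuous in $(u,z)$. A \emph{$C^\infty$ foliated structure} on a Polish space $X$ is given by homeomorphisms $e_a:B\times Z_a\to U_a$, where $B\subset\R^n$ is an open ball and the open sets $U_a$ cover $X$. It is required that, in every change of coordinates $e_b^{-1}\circ e_a=(\tau,h)$, the map $\tau$ be $C^\infty$ and the map $h$ be locally independent of $u$. The spaces $Z_a$ are the \emph{local transversals}, the sets $e_a(B\times\{z\})$ are the \emph{plaques}, and chains of intersecting plaques define the \emph{leaves}. A \emph{Riemannian metric} on $X$ is given by $C^\infty$ maps $H_a$ from $B\times Z_a$ to the positive definite symmetric $n\times n$ matrices such that, for every change of coordinates,
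\begin{equation}\label{e: tensor}
	H_a=(\partial_u\tau)^{\mathsf T}\,\bigl(H_b\circ(\tau,h)\bigr)\,\partial_u\tau\;.
\end{equation}
For fixed $u$, the maps $h(u,\cdot)$ restrict to homeomorphisms between small open subsets of the local transversals. Composing them along a leafwise loop based in the plaque $e_a(B\times\{z\})$ gives a local homeomorphism of $Z_a$ fixing $z$. The germs at $z$ so obtained form the \emph{holonomy group} of the leaf.

From now on, $M$ is a connected Riemannian $n$-manifold of bounded geometry. Let $B_M(p,t)$ denote its open balls, and $B_t$ the open ball of center $0$ and radius $t$ in $\R^n$. A family of smooth maps, each defined on an open subset of $\R^n$, is called \emph{$C^\infty$ bounded} if, for each order $\ge0$, one constant bounds the partial derivatives of that order of all its members.

\begin{prop}[{\cite{Eichhorn}, \cite[Theorem~2.5]{Schick}}]\label{p: normal}
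There is some $r_0>0$, less than the injectivity radius of $M$, with the following property. For each $p\in M$, let $\kappa_p:B_{r_0}\to B_M(p,r_0)$ be a normal parametrization, and let $G_p$ be its matrix of metric coefficients. Then the families $\{G_p\}$ and $\{G_p^{-1}\}$ are $C^\infty$ bounded.
\end{prop}

Set $r=r_0/7$, and restrict the maps $\kappa_p$ and $G_p$ to $B_{3r}$. The next two lemmas are well known.

\begin{lem}\label{l: cover}
There is a countable subset $I=I_1\sqcup\dots\sqcup I_c$ of $M$ such that the balls $B_M(i,r)$, $i\in I$, cover $M$, and, for each $a$, the balls $B_M(i,3r)$, $i\in I_a$, are pairwise disjoint.
\end{lem}

\begin{proof}
Let $I$ be a maximal subset of $M$ whose points are at mutual distance $\ge r$. The balls $B_M(i,r)$ cover $M$. The balls $B_M(i,r/2)$ are disjoint, so $I$ is countable. Call two different points of $I$ \emph{neighbors} if their distance is $<6r$. For the neighbors $j$ of $i$, the disjoint balls $B_M(j,r/2)$ lie in $B_M(i,r_0)$. Proposition~\ref{p: normal} bounds the volume of the former balls from below and that of the latter from above, so there is some $c$ such that every point has fewer than $c$ neighbors. Enumerate $I$, and give each point the first color in $\{1,\dots,c\}$ not already given to one of its neighbors. Let $I_a$ be the set of points of color $a$, discarding unused colors.
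\end{proof}

\begin{lem}\label{l: changes}
The maps $\kappa_j^{-1}\circ\kappa_i$, for $i,j\in I$, form a $C^\infty$ bounded family.
\end{lem}

\begin{proof}
Each $\theta=\kappa_j^{-1}\circ\kappa_i$ takes values in $B_{3r}$ and is an isometry from $G_i$ to $G_j$. So its first derivatives are uniformly bounded by Proposition~\ref{p: normal}. The Christoffel symbols $\Gamma$ of $G_i$ and $\widetilde\Gamma$ of $G_j$ are $C^\infty$ bounded by the same proposition, and
\[
	\partial_k\partial_l\theta^m=\sum_s\Gamma^s_{kl}\,\partial_s\theta^m
	-\sum_{s,t}(\widetilde\Gamma^m_{st}\circ\theta)\,\partial_k\theta^s\,\partial_l\theta^t\;.
\]
Differentiating this identity bounds the higher derivatives by induction on the order.
\end{proof}

\section{The compact spaces $X$ and $Z_a$}\label{s: spaces}

Let $C^\infty_b(M)$ be the set of functions $f\in C^\infty(M)$ such that $\{\,f\circ\kappa_i\mid i\in I\,\}$ is $C^\infty$ bounded. Let $B=B_{2r}$, and fix some $\beta\in C^\infty(\R^n)$ that is positive on $B$ and zero elsewhere. For each color $a$ and each $S\subset I_a$, define maps $\rho_S:M\to\R$, $\xi_a:M\to\R^n$ and $\gamma_a:M\to\R^{n\times n}$ by
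\[
	\rho_S\circ\kappa_i=\beta\quad(i\in S)\;,\qquad
	\xi_a\circ\kappa_i=\beta\cdot\id\quad(i\in I_a)\;,\qquad
	\gamma_a\circ\kappa_i=\beta\cdot G_i\quad(i\in I_a)\;,
\]
each of them being zero outside the disjoint balls where it has just been prescribed. Write $\rho_a=\rho_{I_a}$. Near any point of $M$, each of these maps either vanishes or is given by its formula on a single ball. Hence all their entries belong to $C^\infty_b(M)$, by Proposition~\ref{p: normal}, Lemma~\ref{l: changes} and the chain rule.

Let $\cA_0$ consist of the functions $\rho_a$ and the entries of $\xi_a$ and $\gamma_a$, for all $a$, together with the functions $\rho_{\{i\}}$, for all $i\in I$. Obtain $\cA_{k+1}$ from $\cA_k$ by adding the functions $\rho_S$ for all the sets
\begin{equation}\label{e: rule}
	S=\{\,i\in I_a\mid f(\kappa_i(v))>t\,\}
	\qquad(f\in\cA_k\;,\ \ 1\le a\le c\;,\ \ v\in B_{3r}\cap\Q^n\;,\ \ t\in\Q)\;.
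\end{equation}
Then $\cA=\bigcup_k\cA_k$ is a countable subset of $C^\infty_b(M)$. Define
\[
	F:M\to\R^\cA\;,\qquad F(p)=(f(p))_{f\in\cA}\;,\qquad X=\ol{F(M)}\;.
\]
Being closed in a countable product of compact intervals, $X$ is compact and metrizable. For $f\in\cA$, let $\bar f:X\to\R$ be the corresponding coordinate, so that $\bar f\circ F=f$. The maps $\bar\xi_a$ and $\bar\gamma_a$ are defined entry by entry.

Equip $C^\infty(B_{3r})$ with the topology of uniform convergence of each derivative on compact sets, and regard the elements of $C^\infty(B_{3r})^\cA$ as maps $B_{3r}\to\R^\cA$. Define
\[
	z_i=F\circ\kappa_i\quad(i\in I)\;,\qquad
	Z_a=\ol{\{\,z_i\mid i\in I_a\,\}}\subset C^\infty(B_{3r})^\cA\;.
\]
For each $f\in\cA$, the functions $f\circ\kappa_i$ form a relatively compact subset of $C^\infty(B_{3r})$ by the Arzel\`a--Ascoli theorem. So $Z_a$ is also compact and metrizable. Every $z\in Z_a$ takes values in $X$, because the maps $z_i$ do. By the definition of the topology of $Z_a$, the evaluation map
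\[
	e_a:B_{3r}\times Z_a\to X\;,\qquad e_a(u,z)=z(u)\;,
\]
is continuous, and $\bar f\circ e_a$ is $C^\infty$ for all $f\in\cA$. For $S\subset I_a$ with $\rho_S\in\cA$, let
\[
	Z_S=\{\,z\in Z_a\mid\bar\rho_S\circ z=\beta\,\}\;.
\]
Note that, for $i\in I_a$, we have $z_i\in Z_S$ if and only if $i\in S$.

\begin{lem}\label{l: transversal}
The following properties hold for every color $a$:
\begin{enumerate}[{\rm(}i\/{\rm)}]
	\item\label{i: coordinates} $\bar\rho_a\circ z=\beta$ and $\bar\xi_a\circ z=\beta\cdot\id$ for all $z\in Z_a$.
	\item\label{i: clopen} Each $Z_S$ is open and closed in $Z_a$, and $\bar\rho_S\circ z=0$ for all $z\in Z_a\smallsetminus Z_S$.
	\item\label{i: separation} The sets $Z_S$ separate the points of $Z_a$. In particular, $Z_a$ is totally disconnected.
\end{enumerate}
\end{lem}

\begin{proof}
The identities of~\eqref{i: coordinates} hold on the dense set of points $z_i$, and hence on $Z_a$. For the same reason, the continuous map $z\mapsto\bar\rho_S\circ z$ takes only the values $0$ and $\beta$, which gives~\eqref{i: clopen}.

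To prove~\eqref{i: separation}, take $z\ne z'$ in $Z_a$. Then $\bar f\circ z\ne\bar f\circ z'$ for some $f\in\cA$, and these continuous functions differ at some $v\in B_{3r}\cap\Q^n$. Exchanging $z$ and $z'$ if necessary, there is some $t\in\Q$ with
\[
	\bar f(z(v))<t<\bar f(z'(v))\;.
\]
Let $S$ be the set~\eqref{e: rule} given by $f$, $a$, $v$ and $t$, so that $\rho_S\in\cA$. Since $\bar f(z_i(v))=f(\kappa_i(v))$, we have $i\notin S$ when $z_i$ is close enough to $z$, and $i\in S$ when $z_i$ is close enough to $z'$. By~\eqref{i: clopen} and density, $z\notin Z_S$ and $z'\in Z_S$.
\end{proof}

\section{Foliated structure of $X$}\label{s: foliated}

Consider the open sets $U_a=\{\,x\in X\mid\bar\rho_a(x)>0\,\}$. By the definition of $\rho_a$,
\begin{equation}\label{e: trace}
	F(M)\cap U_a=\bigcup_{i\in I_a}F(B_M(i,2r))=\bigcup_{i\in I_a}e_a(B\times\{z_i\})\;.
\end{equation}

\begin{prop}\label{p: charts}
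The sets $U_a$ cover $X$, and each $e_a$ restricts to a homeomorphism $B\times Z_a\to U_a$.
\end{prop}

\begin{proof}
We have $e_a^{-1}(U_a)=B\times Z_a$ by Lemma~\ref{l: transversal}-\eqref{i: coordinates}. The compact set $\bigcup_ae_a(\ol{B_r}\times Z_a)$ contains $F(M)$ by Lemma~\ref{l: cover}, so it equals $X$. Hence the sets $U_a$ cover $X$.

By~\eqref{e: trace}, the compact set $e_a(\ol B\times Z_a)$ contains the dense subset $F(M)\cap U_a$ of $U_a$, so it contains $U_a$. Thus $e_a:B\times Z_a\to U_a$ is surjective. It is also a closed map, being the restriction of the closed map $e_a:\ol B\times Z_a\to X$ to the full preimage of $U_a$.

Finally, let $x=e_a(u,z)$ with $u\in B$. By Lemma~\ref{l: transversal}-\eqref{i: coordinates},\eqref{i: clopen},
\begin{equation}\label{e: inverse}
	u=\bar\xi_a(x)/\bar\rho_a(x)\;,\qquad z\in Z_S\iff\bar\rho_S(x)>0\;.
\end{equation}
So $x$ determines $u$, and it determines $z$ by Lemma~\ref{l: transversal}-\eqref{i: separation}. This proves the injectivity.
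\end{proof}

From now on, $e_a$ denotes this homeomorphism $B\times Z_a\to U_a$.

\begin{prop}\label{p: atlas}
The maps $e_a$ define a $C^\infty$ foliated structure on $X$. It has a Riemannian metric with $H_a(u,z_i)=G_i(u)$ for all $i\in I_a$ and $u\in B$.
\end{prop}

\begin{proof}
Write $e_b^{-1}\circ e_a=(\tau,h)$ on the open subset $O=e_a^{-1}(U_a\cap U_b)$ of $B\times Z_a$. By~\eqref{e: inverse}, $\tau=(\bar\xi_b\circ e_a)/(\bar\rho_b\circ e_a)$, which is $C^\infty$. If $D\subset B$ is a ball and $D\times\{z\}\subset O$, then $h$ is constant on $D\times\{z\}$, because $D$ is connected and $Z_b$ is totally disconnected. This proves the first assertion.

If $i\in I_a$ and $(u,z_i)\in O$, then $\rho_b(\kappa_i(u))>0$. So $\kappa_i(u)\in B_M(j,2r)$ for some $j\in I_b$, and
\begin{equation}\label{e: change}
	(\tau,h)(u',z_i)=(\kappa_j^{-1}\circ\kappa_i(u'),z_j)\qquad\text{for $u'$ near $u$}\;.
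\end{equation}
Define $H_a=(\bar\gamma_a\circ e_a)/(\bar\rho_a\circ e_a)$. This map is $C^\infty$ on $B\times Z_a$, and $H_a(u,z_i)=G_i(u)$. The symmetric matrices $G_i(u)$ have eigenvalues bounded below by one positive constant (Proposition~\ref{p: normal}), so all values of $H_a$ are symmetric and positive definite by density. At the points $(u,z_i)\in O$, the identity~\eqref{e: tensor} is the transformation law of the metric of $M$, by~\eqref{e: change}. These points are dense in $O$ and both sides of~\eqref{e: tensor} are continuous, so it holds on all of $O$.
\end{proof}

\section{Realization of $M$ as a leaf}\label{s: leaf}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By Propositions~\ref{p: charts} and~\ref{p: atlas}, $X$ is a compact Riemannian foliated space. By~\eqref{e: trace}, any plaque that meets $F(M)$ is contained in $F(M)$, so $F(M)$ is a union of leaves. For $i\in I_a$, we have $F(\kappa_i(u))=e_a(u,z_i)$ and $H_a(u,z_i)=G_i(u)$ on $B$. Thus $F$ maps $B_M(i,2r)$ isometrically onto a plaque. Since $M$ is connected, $L=F(M)$ is a single leaf, and $F:M\to L$ is a surjective local isometry.

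Suppose that $F(p)=F(q)$, and take $i\in I$ with $p\in B_M(i,2r)$. Then $\rho_{\{i\}}(q)=\rho_{\{i\}}(p)>0$, so $q$ is also in $B_M(i,2r)$, where $F$ is injective. Hence $p=q$, and $F:M\to L$ is an isometry.

Finally, for $i\in I_a$, the open set $Z_{\{i\}}$ meets the dense set $\{\,z_j\mid j\in I_a\,\}$ only at $z_i$. Therefore $z_i$ is an isolated point of $Z_a$. The identity is the only germ at $z_i$ of a local homeomorphism fixing $z_i$, so $L$ has trivial holonomy.
\end{proof}

\begin{rem}\label{r: enlarge}
The whole argument remains valid if countably many further functions $\rho_S$ are put in $\cA_0$.
\end{rem}

\section{Holonomy of the other leaves}\label{s: holonomy}

\begin{proof}[Proof of Theorem~\ref{t: no holonomy}]
The leaf $L$ is dense by the definition of $X$, and the spaces $Z_a$ are totally disconnected by Lemma~\ref{l: transversal}-\eqref{i: separation}. It remains to deal with the holonomy.

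Call two points of $I$ \emph{$m$-close} if they are joined by at most $m$ steps between neighbors, in the sense of the proof of Lemma~\ref{l: cover}. Each point is $m$-close to at most $c^m$ points. So the coloring procedure of that proof gives a finite partition $\cP_{a,m}$ of $I_a$ in which different $m$-close points lie in different parts. Using Remark~\ref{r: enlarge}, put $\rho_S$ in $\cA_0$ for all $S\in\cP_{a,m}$ and all $a$ and $m$.

Any holonomy germ at a point $z\in Z_a$ is represented by a composite $\phi$ of finitely many, say $m$, maps of the form $h(u,\cdot)$, with $\phi(z)=z$. By~\eqref{e: change}, each of those maps sends every $z_i$ in its domain to some $z_j$ with $j$ equal to $i$ or a neighbor of $i$. Hence $\phi$ sends every $z_i$ in its domain to some $z_j$ with $j\in I_a$ $m$-close to $i$. The finitely many closed sets $Z_S$, $S\in\cP_{a,m}$, cover $Z_a$ by density. Choose one that contains $z$. Then $W=Z_S\cap\phi^{-1}(Z_S)$ is an open neighborhood of $z$. If $z_i\in W$, then the $m$-close points $i$ and $j$ both lie in $S$, and therefore $i=j$. So $\phi$ fixes a dense subset of $W$, and thus $\phi=\id$ on $W$.
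\end{proof}

\end{document}
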